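# A short proof of Sawin's theorem on Chern–Simons theory for non-simply connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin determined the degenerate objects of the quantum group category attached to a compact simple group $G/Z$, and so constructed the TQFTs predicted by Dijkgraaf and Witten. We give a direct proof, uniform in the Lie type and the level. Linear independence of characters turns degeneracy of a weight $\lambda$ into an equation $\lambda+\rho=w\rho+(k+h)\omega$. Pairing this equation with the positive roots gives $\lambda=k\omega$. Modularity of the full Weyl alcove is a consequence of the argument and is not assumed.

## 1. The theorem

Let $G$ be a compact, simple, simply connected Lie group with Weyl group $W$. Normalize the inner product so that long roots have $(\alpha,\alpha)=2$. Let $Q\subset P$ be the root and weight lattices, and let $Q^\vee=P^*$ and $P^\vee=Q^*$ be their duals. Each coroot $\alpha^\vee=2\alpha/(\alpha,\alpha)$ is an integer multiple of $\alpha$, so $P^\vee\subset P$.

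Let $\theta$ be the highest root, $\rho$ the half-sum of the positive roots, and $h=(\rho,\theta)+1$. Fix a level $k\ge1$. Put $\kappa=k+h$ and $e(x)=\exp(2\pi ix)$.

The quantum group at level $k$ gives a ribbon fusion category $\mathcal C$, recalled in §2. Its simple objects $V_\lambda$ are indexed by the Weyl alcove
$$\Lambda=\{\lambda\in P:\ 0\le(\lambda,\alpha)\le k\text{ for all roots }\alpha>0\}.$$

The center of $G$ is $Z(G)=P^\vee/Q^\vee$. A weight $\mu$ takes the value $\mu(z)=e((\mu,\omega))$ on the class $z$ of $\omega$. Call $\omega\in P^\vee$ *minuscule* if $(\omega,\alpha)\in\{0,1\}$ for all $\alpha>0$; we allow $\omega=0$. Each class $z$ contains exactly one minuscule element $\ell(z)$ (Lemma 1). Put
$$J_z=V_{k\ell(z)},\qquad t(z)=e\big(k(\ell(z),\ell(z))/2\big),\qquad b(z,z')=e\big(k(\ell(z),\ell(z'))\big).$$
For a subgroup $Z\subset Z(G)$, let $Z^\perp$ be its annihilator under $b$, and put
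$$\Gamma_Z=\{\mu\in\Lambda:\ \mu|_Z=1\},\qquad \Delta_Z=\{k\ell(z):z\in Z\},\qquad Z_0=Z\cap Z^\perp .$$
Thus $\Gamma_Z$ consists of the weights of $G/Z$ in the alcove. We identify a subset of $\Lambda$ with the full additive subcategory it spans.

Two objects *centralize* each other if their double braiding is the identity. A simple object of a subcategory is *degenerate* there if it centralizes the whole subcategory. It is then *even* or *odd* according as its twist is $1$ or $-1$.

**Theorem.** *For every $G$, every $k\ge1$ and every $Z\subset Z(G)$:*

**(a)** *The objects $J_z$ are invertible, and $J_z\otimes J_{z'}\cong J_{zz'}$. The twist of $J_z$ is $t(z)$, and its double braiding with $V_\mu$ is the scalar $\mu(z)$.*

**(b)** *$V_\lambda$ centralizes $\Gamma_Z$ if and only if $\lambda\in\Delta_Z$. It centralizes $\Delta_Z$ if and only if $\lambda\in\Gamma_Z$.*

**(c)** *$\Gamma_Z$ and $\Delta_Z$ are ribbon subcategories. In each, the degenerate simple objects are exactly the $J_z$ with $z\in Z_0$. Such a $J_z$ is even or odd according to the parity of the integer $k(\ell(z),\ell(z))$.*

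**(d)** *$\Gamma_Z$ is modular if and only if $Z_0=1$. In particular, $\mathcal C$ is modular.*

Dijkgraaf and Witten [DW] predicted a theory for $G/Z$ when $k(\ell(z),\ell(z))/2\in\mathbb Z$ for all $z\in Z$, that is, when $t|_Z=1$.

**Corollary.** *Each of $\Gamma_Z$ and $\Delta_Z$ has a modularization, and thereby yields a TQFT, if and only if $t|_{Z_0}=1$. In particular this holds at every Dijkgraaf–Witten level. Those levels are exactly the ones at which $z\mapsto J_z$ embeds $Z$ in $\Gamma_Z$ as even degenerate objects, and there are then no other degenerate simple objects.*

These statements contain the main result of Sawin's paper [S1], namely Theorems 4 and 5 with their corollaries. They also cover type $D_{2n}$, which is excluded there. Section 4 derives the accompanying product decompositions.

### Previous proofs

Sawin's proof uses the quantum Racah formula and two lemmas on fusion multiplicities to confine degenerate weights to corners of the alcove. It eliminates the last unwanted corners by inspecting Dynkin diagrams, with separate arguments for $E_7$, $E_8$ and level one.

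The simplest route I know in the literature is uniform but indirect. It has three stages.

1. Prove that $\mathcal C$ is modular, using the Weyl character formula and Fourier orthogonality on $P/\kappa Q^\vee$ ([KP]; see [BK, §3.3]).
2. Obtain the $J_z$ and their braiding from the action of the extended affine Weyl group on the alcove.
3. Use modularity to show that nothing else centralizes $\Gamma_Z$, by a dimension count or by Müger's double centralizer theorem [M2, §3].

See Le and Turaev [LT, Proposition 3.8], who treat the essential case $Z=Z(G)$.

### What is new

The contribution is the proof. We separate conjugacy classes in $G/Z$ rather than in $G$ (Lemma 2), and solve the resulting equation for $\lambda$ directly (Lemma 3). Read backwards, the same calculation produces the $J_z$.

These two short lemmas replace all three stages above. Once $\mathcal C$ is defined, the Theorem needs no fusion rules, orthogonality relations, affine Weyl group, structure theory of modular categories, or case analysis.

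The tools are classical. The identities in §2 and the Hopf link formula (5) are standard, and (a) is familiar from the theory of simple currents. Separating weights by invariant functions is Harish-Chandra's idea. See [S2] for quantum groups at roots of unity and [Be] for the fusion ring.

## 2. Background

### The category

We use only the following facts from the construction of $\mathcal C$, which is also the starting point of the earlier proofs. See [AP], [BK, §3.3], and [S2] for the full weight lattice. None of them depends on modularity.

**(C1)** The tilting modules of the quantum group form a ribbon category. They are finite dimensional and $P$-graded, with $W$-invariant characters. For each dominant $\mu$ there is an indecomposable tilting module $T_\mu$ in which $\mu$ has multiplicity one and every other weight is $\mu$ minus a sum of positive roots.

**(C2)** The braiding is the flip composed with an operator $R$. For vectors $u,m$ of weights $\mu,\nu$,
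$$R(u\otimes m)=e\big((\mu,\nu)/2\kappa\big)\,u\otimes m+\cdots,$$
where the omitted terms strictly raise the first weight and lower the second. The quantum trace is the trace weighted by $e((\rho,\nu)/\kappa)$ on the weight space $\nu$.

**(C3)** $\mathcal C$ is the quotient by negligible morphisms. It is a semisimple ribbon category in which $T_\mu$ becomes zero for $\mu\notin\Lambda$. The modules $V_\lambda=T_\lambda$ with $\lambda\in\Lambda$ are irreducible and represent its simple objects. Writing
$$x_\lambda=(\lambda+\rho)/\kappa,$$
their twists and dimensions are
$$C_\lambda=e\big((\lambda,\lambda+2\rho)/2\kappa\big),\qquad d_\lambda=\prod_{\alpha>0}\frac{\sin\pi(x_\lambda,\alpha)}{\sin\pi(x_0,\alpha)}.\tag{1}$$

Since $0<(\lambda+\rho,\alpha)\le(\lambda+\rho,\theta)\le\kappa-1$, we have
$$0<(x_\lambda,\alpha)<1\qquad(\lambda\in\Lambda,\ \alpha>0).\tag{2}$$
In particular $d_\lambda>0$.

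### Root systems

For every vector $x$ and every $w\in W$,
$$\sum_{\alpha>0}(x,\alpha)\,\alpha=hx,\tag{3}$$
$$\rho-w\rho=\sum_{\alpha>0,\ w^{-1}\alpha<0}\alpha.\tag{4}$$
Identity (4) is immediate from the definition of $\rho$.

The left side of (3) is a symmetric operator commuting with the irreducible action of $W$, so it is a scalar $c$. Since $(\theta,\alpha)\in\{0,1\}$ for positive $\alpha\ne\theta$, we get $2c=\sum_{\alpha>0}(\theta,\alpha)^2=2(\rho,\theta)+2$. Hence $c=h$.

For completeness we also prove the textbook fact that defines $\ell$.

**Lemma 1.** *Each class in $P^\vee/Q^\vee$ contains exactly one minuscule element.*

*Proof.* Reflection in $\alpha$ sends $\omega$ to $\omega-(\omega,\alpha)\alpha^\vee$, so $W$ preserves each class. A shortest vector $\omega$ in the class can therefore be chosen dominant. It is minuscule because
$$|\omega-\alpha^\vee|^2=|\omega|^2+\big(1-(\omega,\alpha)\big)|\alpha^\vee|^2 .$$

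For uniqueness, suppose that $\omega,\omega'$ have all their root pairings in $\{0,\pm1\}$, and that $\omega-\omega'\neq0$ is a sum of $n$ coroots. One of these, $\beta^\vee$, satisfies $(\omega-\omega',\beta)>0$. Then $(\omega,\beta)=1$ or $(\omega',\beta)=-1$. Reflecting the corresponding vector in $\beta$ removes $\beta^\vee$ from the sum. By induction on $n$, the two vectors are $W$-conjugate. If both are dominant, they are equal. ∎

## 3. The proof

For $\lambda\in\Lambda$ and a tilting module $M$, let $s_\lambda(M)$ be the scalar by which a loop colored $M$ acts when it encircles a strand colored $V_\lambda$. This is the partial quantum trace over $M$ of the double braiding $R_{21}R$. It depends only on the image of $M$ in $\mathcal C$, and $s_0(V_\mu)=d_\mu$.

Let $u\in V_\lambda$ be a highest weight vector and let $m\in M$ have weight $\nu$. By (C2), $R_{21}R(u\otimes m)$ equals $e((\lambda,\nu)/\kappa)\,u\otimes m$ plus terms whose first factor has weight below $\lambda$. Taking the quantum trace over $M$ and reading off the coefficient of $u$ gives
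$$s_\lambda(M)=\operatorname{ch}M(x_\lambda),\qquad\text{where }\ \operatorname{ch}M(x)=\sum_\nu\dim M_\nu\;e((x,\nu)).\tag{5}$$

**Lemma 2.** *Let $\lambda,\gamma\in\Lambda$. If $s_\lambda(V_\mu)=s_\gamma(V_\mu)$ for all $\mu\in\Gamma_Z$, then $x_\lambda=wx_\gamma+\omega$ for some $w\in W$ and some $\omega\in P^\vee$ whose class lies in $Z$.*

*Proof.* Let $X=\{\mu\in P:\mu|_Z=1\}$. This lattice contains $Q$ and is $W$-stable. Its dual $X^*$ is the preimage of $Z$ in $P^\vee$.

We have $s_\lambda(T_\mu)=s_\gamma(T_\mu)$ for *every* dominant $\mu\in X$. Inside $\Lambda$ this is the hypothesis, and outside $\Lambda$ both sides vanish by (C3). By (C1), the characters of these $T_\mu$ are unitriangular combinations of the $W$-orbit sums in $X$, so they span all such orbit sums. Hence (5) gives
$$\sum_{w\in W}e((wx_\lambda,\mu))=\sum_{w\in W}e((wx_\gamma,\mu))\qquad\text{for all }\mu\in X.$$
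As a function of $\mu$, each term is a character of the group $X$. Distinct characters are linearly independent, so the term $w=1$ on the left also occurs on the right. That is, $x_\lambda-wx_\gamma\in X^*$ for some $w$. ∎

**Lemma 3.**

**(i)** *Suppose $x_\lambda=wx_\gamma+\omega$, with $\lambda,\gamma\in\Lambda$, $w\in W$ and $\omega\in P^\vee$. Then $\omega$ is minuscule and $\lambda=w\gamma+k\omega$. If $\omega=0$, then $w=1$.*

**(ii)** *If $\omega$ is minuscule, then $x_{k\omega}=wx_0+\omega$ for some $w\in W$.*

*Proof.* (i) Let $\alpha>0$. By (2), the integer
$$(\omega,\alpha)=(x_\lambda,\alpha)-(x_\gamma,w^{-1}\alpha)$$
lies strictly between $-1$ and $1$ if $w^{-1}\alpha>0$, and strictly between $0$ and $2$ otherwise. Thus
$$(\omega,\alpha)=\begin{cases}0&\text{if }w^{-1}\alpha>0,\\[2pt] 1&\text{if }w^{-1}\alpha<0.\end{cases}\tag{6}$$
So $\omega$ is minuscule, and $\omega=0$ forces $w=1$. By (4), (6) and (3),
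$$\rho-w\rho=\sum_{\alpha>0}(\omega,\alpha)\,\alpha=h\omega.\tag{7}$$
Therefore $\lambda=w\gamma+\kappa\omega-(\rho-w\rho)=w\gamma+k\omega$.

(ii) By (2), the pairing of $x_0-\omega$ with $\alpha>0$ is positive if $(\omega,\alpha)=0$ and negative if $(\omega,\alpha)=1$. Choose $w$ with $w^{-1}(x_0-\omega)$ dominant. Then (6) holds, hence so does (7), and $k\omega+\rho=w\rho+\kappa\omega$. ∎

### Proof of the Theorem

**(a), apart from the product rule.** Let $\omega=\ell(z)$, and write $x_{k\omega}=wx_0+\omega$ by Lemma 3(ii). The function $\prod_{\alpha>0}|\sin\pi(x,\alpha)|$ is invariant under $W$ and under translation by $P^\vee$. So (1) gives $d_{k\omega}=1$. Since $J_z\otimes J_z^*$ contains $\mathbf 1$ and dimensions are positive, $J_z$ is invertible.

Hence $J_z\otimes V_\mu$ is simple, and its double braiding is a scalar $c$. All weights of $V_\mu$ lie in $\mu+Q$, so (5) gives
$$c\,d_\mu=\operatorname{ch}V_\mu(wx_0+\omega)=\mu(z)\operatorname{ch}V_\mu(x_0)=\mu(z)\,d_\mu .$$
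Thus $c=\mu(z)$. Finally, (3) gives
$$2(\rho,\omega)=\sum_{\alpha>0}(\omega,\alpha)=\sum_{\alpha>0}(\omega,\alpha)^2=h(\omega,\omega).$$
So $(k\omega,k\omega+2\rho)=k\kappa(\omega,\omega)$, and the twist is $t(z)$.

**(b)** If $V_\lambda$ centralizes $\Gamma_Z$, then $s_\lambda(V_\mu)=d_\mu=s_0(V_\mu)$ for all $\mu\in\Gamma_Z$. Lemmas 2 and 3(i), with $\gamma=0$, give $\lambda=k\ell(z)$ for some $z\in Z$. The other three implications follow from $c=\mu(z)$.

**The product rule.** Scalar double braidings multiply under tensor product. So the invertible object $J_z\otimes J_{z'}\otimes J_{zz'}^*$ centralizes all of $\mathcal C$. By (b) for the trivial subgroup, it is $\mathbf 1$.

**(c)** The set $\Delta_Z$ is closed under tensor products and duals by (a). So is $\Gamma_Z$, since weights add in tensor products and change sign in duals. By (b), the degenerate weights of either category form the set $\Gamma_Z\cap\Delta_Z$. This is $\Delta_{Z_0}$, because $k\ell(z)$ takes the value $b(z,z')$ on $z'$.

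For $z\in Z_0$ we have $b(z,z)=1$. So $n=k(\ell(z),\ell(z))$ is an integer, and $t(z)=(-1)^n$.

**(d)** Modularity means that the matrix $S_{\lambda\mu}=d_\lambda s_\lambda(V_\mu)$, indexed by $\Gamma_Z$, is invertible. If $1\ne z\in Z_0$, the rows $0$ and $k\ell(z)$ coincide.

Suppose $Z_0=1$. By (5), each $s_\lambda$ is a ring homomorphism from the Grothendieck ring of $\Gamma_Z$ to $\mathbb C$. If $s_\lambda=s_\gamma$ with $\lambda,\gamma\in\Gamma_Z$, then Lemmas 2 and 3(i) give $k\ell(z)=\lambda-w\gamma$ with $z\in Z$. The right side is trivial on $Z$, so $z\in Z_0=1$. Then $w=1$ and $\lambda=\gamma$. Distinct homomorphisms to $\mathbb C$ are linearly independent, so $S$ is invertible. ∎

### Proof of the Corollary

Like Sawin, we pass to TQFTs using the general theorem of Bruguières [Br] and Müger [M1]. A *modularization* of $\mathcal D$ is a linear ribbon functor $F:\mathcal D\to\overline{\mathcal D}$ to a modular category in which every object is a summand of some $F(U)$. Their theorem gives the following.

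> Let $\mathcal D$ be a complex ribbon fusion category with positive dimensions, whose degenerate simple objects are invertible. Then $\mathcal D$ has a modularization if and only if all these objects have twist $1$. The modularization is unique up to equivalence.

Every modular category defines a TQFT [T]. The first two assertions of the Corollary now follow from (c).

By (a) and the ribbon identity,
$$t(zz')=t(z)\,t(z')\,b(z,z').$$
If $t|_Z=1$, then $b$ is trivial on $Z\times Z$, so $Z_0=Z$. By (c), the degenerate simple objects of $\Gamma_Z$ are the $J_z$ with $z\in Z$, and all are even. They are distinct because $k\ge1$. Conversely, if all these $J_z$ are even, then $t|_Z=1$. ∎

**Example.** For $G/Z=SO(3)$, the nontrivial $z$ has $t(z)=i^k$ and $b(z,z)=(-1)^k$. So $\Gamma_Z$ is modular for odd $k$, has no modularization for $k\equiv2\pmod4$, and gives the Dijkgraaf–Witten theory for $4\mid k$.

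## 4. The product decompositions

This section is not needed for the main theorem. It recovers Sawin's explanation of the theories that exist outside the Dijkgraaf–Witten levels [S1, §§3.1–3.2].

**Proposition.** *Let $A\subset B\subset Z(G)$ be subgroups, and put $Y=B\cap A^\perp$.*

**(i)** *$\Delta_A$ and $\Gamma_B$ centralize each other, and the simple objects of $\Gamma_Y$ are exactly the $J_a\otimes V_\mu$ with $a\in A$ and $\mu\in\Gamma_B$. Every mutually centralizing pair from the families $\Gamma$ and $\Delta$ is of this form or consists of two $\Delta$'s.*

**(ii)** *$\Gamma_Y$ has a modularization if and only if $\Delta_A$ and $\Gamma_B$ do. In that case $\overline{\Gamma_Y}\simeq\overline{\Delta_A}\boxtimes\overline{\Gamma_B}$.*

*Proof.* (i) The first claim follows from (b). The characters $b(a,\cdot)|_B$ with $a\in A$ form a group with common kernel $Y$, so they are all the characters of $B/Y$. Thus $\lambda\in\Gamma_Y$ exactly when $\lambda|_B=b(a,\cdot)|_B$ for some $a\in A$. This says that $J_a^*\otimes V_\lambda$ lies in $\Gamma_B$. For the last claim, any tensor subcategory centralizing $\Gamma_B$ lies in $\Delta_B$ by (b), so it is $\Delta_A$ for some $A\subset B$.

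(ii) By (i), $J_a\otimes V_\mu$ is degenerate in $\Gamma_Y$ exactly when each factor is degenerate in its own category. Its twist is the product of their twists. This proves the first claim.

Let $\mathcal A,\mathcal B\subset\overline{\Gamma_Y}$ consist of the summands of the images of $\Delta_A$ and $\Gamma_B$. They centralize each other and generate $\overline{\Gamma_Y}$. A simple object degenerate in either one is therefore degenerate in $\overline{\Gamma_Y}$, hence trivial. In particular, their only common simple object is $\mathbf 1$.

A complex ribbon fusion category with no nontrivial degenerate simple object is modular [EGNO, §8.20]. So $\mathcal A\simeq\overline{\Delta_A}$ and $\mathcal B\simeq\overline{\Gamma_B}$. For simple $U,U'\in\mathcal A$ and $V,V'\in\mathcal B$, the space
$$\operatorname{Hom}(U\otimes V,\,U'\otimes V')\cong\operatorname{Hom}(U'^*\otimes U,\,V'\otimes V^*)$$
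has dimension one if $U\cong U'$ and $V\cong V'$, and is zero otherwise. The ribbon functor $\otimes:\mathcal A\boxtimes\mathcal B\to\overline{\Gamma_Y}$ is therefore bijective on isomorphism classes of simple objects, so it is an equivalence. ∎

Take $A=B=Z$, so that $Y=Z_0$. Whenever $\Gamma_Z$ has a modularization, the Corollary shows that $k$ is a Dijkgraaf–Witten level for $G/Z_0$, and
$$\overline{\Gamma_{Z_0}}\simeq\overline{\Delta_Z}\boxtimes\overline{\Gamma_Z}.$$
The TQFT of a Deligne product is the tensor product of the two TQFTs, since its morphism spaces and ribbon graph evaluations factor. Thus every theory arising from some $\Gamma_Z$ becomes a Dijkgraaf–Witten theory after tensoring with the abelian theory of $\Delta_Z$.
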